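\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title[The Waring rank formula for reflection arrangements]
{A short proof of the Waring rank formula for reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14N07; Secondary: 20F55, 13A50}
\keywords{Waring rank, reflection group, skew invariant, regular number}

\begin{document}

\begin{abstract}
Teitler and Woo showed that the fundamental skew invariant of a complex
reflection group $W$ has Waring rank $|W|/d_n$ when the highest degree $d_n$
is a regular number.
We give a short proof by linear algebra, which also yields the converse.
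\end{abstract}

\maketitle

A complex form $f$ of degree $N$ can be written as
$\ell_1^N+\dotsb+\ell_r^N$ with the $\ell_i$ linear.
The least possible $r$ is the \textbf{Waring rank} $r(f)$, and an expression
attaining it is a \textbf{Waring decomposition}.
For instance, if $\omega$ is a primitive cube root of unity, then
\[
  3(\omega-\omega^2)(x-y)(x-z)(y-z)
  =(x+\omega y+\omega^2z)^3-(x+\omega^2y+\omega z)^3,
\]
so $(x-y)(x-z)(y-z)$, which is not a cube, has rank $2$.

Exact ranks are known for few families of forms.
Monomials are one such family, by work of Ranestad and Schreyer \cite{RS} and of
Carlini, Catalisano, and Geramita \cite{CCG}.
Teitler and Woo \cite{TW} found another among the equations of reflection
multi-arrangements, also called fundamental skew invariants.
Their main theorem, which we reprove here, is as follows.

\begin{thm}[\cite{TW}]\label{thm: main}
Let $W\subset\GL_n(\C)$ be a finite group generated by reflections, and let $f$
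be its fundamental skew invariant.
If the largest of the degrees $d_1\leq\dotsb\leq d_n$ of $W$ is a regular number,
then $r(f)=|W|/d_n=d_1\dotsm d_{n-1}$.
\end{thm}

The action need not be irreducible or essential.
Every irreducible real reflection group satisfies the hypothesis, and for the
symmetric group the theorem says that the Vandermonde determinant
$V_n=\prod_{i<j}(x_i-x_j)$ has rank $(n-1)!$.

The lower bound in \cite{TW} rests on three quoted results.
Steinberg's theorem \cite{Steinberg} identifies the annihilator of $f$ with the
ideal generated by the invariants of positive degree.
That ideal is a complete intersection of colength $|W|$.
The Ranestad--Schreyer bound \cite{RS}, an application of B\'ezout's theorem,
then turns the colength into a bound on the rank.
Later arguments, for $V_n$ in \cite[Proposition 4.17]{CCCGW} and for certain forms
with complete intersection annihilator in \cite[Theorem 3.6]{BCMS}, obtain the
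upper bound differently, but they too start from a known annihilator and quote
\cite{RS}.

We use none of these three results, and we never determine the annihilator.
Here is the idea for $V_n$.
If a homogeneous differential operator $g$ kills $V_n$, then so does its divided
difference $h=(g-(ij)g)/(\partial_i-\partial_j)$, because $h$ takes $V_n$ to a
polynomial that is odd under $(ij)$ and constant in the direction normal to the
mirror.
By induction, $g$ agrees on an orbit of $n!$ points with a polynomial of lower
degree, and this forces $V_n$ to have at least $n!$ independent derivatives.
If $V_n=\sum_{i=1}^r\ell_i^N$, these derivatives lie in the span of the powers of
the $\ell_i$.
They also satisfy a differential equation of order $n$ that has at most $rn$
independent solutions in that span.
Hence $r\geq(n-1)!$.

The same count applies to the cactus rank $cr(f)$ and the smoothable rank $sr(f)$,
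so we also recover the general statement of \cite{TW}.
The last sentence below is not in \cite{TW}, and we have not seen it elsewhere.

\begin{thm}\label{thm: general}
For any finite complex reflection group $W$, with $f$ and $d_n$ as above and with
largest regular number $D$,
\[
  cr(f)=sr(f)=|W|/d_n\leq r(f)\leq |W|/D.
\]
Moreover, $r(f)=|W|/d_n$ only if $d_n$ is a regular number.
\end{thm}

Several of the ideas are borrowed.
The decomposition giving the upper bound is that of Teitler and Woo; we only
shorten their proof that it is nonzero.
The count of solutions is a dual form of the Ranestad--Schreyer bound; compare the
Hilbert function computation in \cite[Remark 3.1]{CCCGW}.
The bound on the number of derivatives is a known consequence of Steinberg's
theorem.
Our direct proof of it combines induction by divided differences, on the pattern
of Chevalley \cite{Chevalley} (see also \cite{BGG,Demazure}), with the degree
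filtration on an orbit, as used by Kostant \cite{Kostant} and by Garsia and
Procesi \cite{GP}.

Section \ref{section: background} fixes notation and proves the elementary facts
that we need.
Section \ref{section: proof} proves both theorems, and
Section \ref{section: examples} illustrates them.

\section{Background}\label{section: background}

\subsection{Derivatives and ranks}

Let $V$ be a complex vector space with basis $x_1,\dotsc,x_n$ and dual basis
$\partial_1,\dotsc,\partial_n$.
Put $S=\Sym(V)$ and $T=\Sym(V^*)$, with graded pieces $S_k$ and $T_k$.
An element $g\in T$ is both a polynomial function on $V$ and a differential
operator $p\mapsto g\circ p$ on $S$.
The two roles are linked by the chain rule:
\begin{equation}\label{eq: power}
  g\circ\ell^k=\frac{k!}{(k-m)!}\,g(\ell)\,\ell^{k-m}
  \qquad(g\in T_m,\ \ell\in V,\ k\geq m).
\end{equation}
We write $T\circ f$ for the space of all derivatives of $f$, including $f$ itself.

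The \textbf{cactus rank} $cr(f)$ is the least length of a finite subscheme
$Z\subset\mathbb{P}(V)$ whose saturated ideal $I_Z\subset T$ annihilates $f$.
Requiring $Z$ to be smoothable gives the \textbf{smoothable rank} $sr(f)$.
By \eqref{eq: power} the points of a Waring decomposition form such a scheme, so
$cr(f)\leq sr(f)\leq r(f)$.

\subsection{Reflection groups and skew invariants}

A \textbf{reflection} is a nonidentity element of $\GL(V)$ of finite order that
fixes a hyperplane pointwise.
Let $W\neq1$ be a finite group generated by reflections.
It acts on $S$ and $T$, and $w(g\circ p)=(wg)\circ(wp)$.

The algebra $T^W$ is generated by $n$ algebraically independent forms
$q_1,\dotsc,q_n$.
Their degrees $d_1\leq\dotsb\leq d_n$ are the \textbf{degrees} of $W$, and
$d_1\dotsm d_n=|W|$ \cite{ST,Chevalley}.
This is needed in order to state Theorem \ref{thm: main}.
Our proof that $r(f)=|W|/d_n$ uses only that the $q_j$ generate $T^W$.

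Fix a $W$-invariant Hermitian inner product.
For each reflecting hyperplane $H\subset V$, choose a normal vector $L_H\in V$ and
an equation $L_H^*\in V^*$.
The subgroup fixing $H$ pointwise acts faithfully on $\C L_H$, so it is cyclic,
say of order $k_H$.
Set
\[
  f=\prod_H L_H^{k_H-1}\in S_N,
  \qquad
  f^*=\prod_H (L_H^*)^{k_H-1}\in T_N,
\]
where $N=\sum_H(k_H-1)$.
The form $f$ is the \textbf{fundamental skew invariant}.
In general, $p\in S$ is \textbf{skew invariant} if $wp=(\det w)^{-1}p$ for all
$w\in W$.

Call a basis \textbf{adapted} to a reflection $s$ if $sx_1=\zeta x_1$, where
$\zeta=\det s$, and $sx_j=x_j$ for $j>1$.
In such a basis,
\begin{equation}\label{eq: exponents}
  \text{the exponent $b$ of $x_1$ in any monomial of a skew invariant
  satisfies $\zeta^{b+1}=1$.}
\end{equation}
The following facts are classical (see \cite{LT}); we include the proofs.

\begin{lem}\label{lem: classical}
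\leavevmode
\begin{enumerate}
\item[(a)] The form $f$ is skew invariant and divides every skew invariant.
\item[(b)] Each $q_j$ annihilates $f$.
\item[(c)] The $q_j$ separate the orbits of $W$ in $V$.
In particular, their only common zero is $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A reflection $s$ in $H$ permutes the factors of $f$ up to scalars, so it
multiplies $f$ by a scalar.
In an adapted basis some monomial of $f$ has $x_1$-exponent $k_H-1$, so the scalar
is $\zeta^{k_H-1}=\zeta^{-1}$.
Thus $f$ is skew invariant.
Taking $s$ of order $k_H$ in \eqref{eq: exponents} shows that each of the coprime
factors $L_H^{k_H-1}$ divides every skew invariant.

(b) The form $q_j\circ f$ is skew invariant of degree less than $N$, so it is zero
by (a).

(c) Average a polynomial that equals $0$ on one orbit and $1$ on another.
\end{proof}

Applying (a) to the action of $W$ on $V^*$ gives $wf^*=(\det w)f^*$, that is,
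\begin{equation}\label{eq: dual}
  (\det w)\,f^*(wv)=f^*(v)\qquad(w\in W,\ v\in V).
\end{equation}

\subsection{Regular numbers}

Following Springer \cite{Springer}, call $v\in V$ \textbf{regular} if it avoids all
reflecting hyperplanes, that is, if $f^*(v)\neq0$.
A positive integer $m$ is a \textbf{regular number} if $e^{2\pi i/m}v\in Wv$ for
some regular $v$.
For an irreducible real reflection group, a Coxeter element has a regular
eigenvector with eigenvalue $e^{2\pi i/d_n}$ \cite[Chapter 3]{Humphreys}, which is
why these groups satisfy the hypothesis of Theorem \ref{thm: main}.

\section{Proof of Main Theorem}\label{section: proof}

We begin by counting the derivatives of $f$.

\begin{lem}\label{lem: derivatives}
We have $\dim(T\circ f)\geq|W|$.
\end{lem}

\begin{proof}
Let $O\subset V$ be the orbit of a vector fixed by no nonidentity element of $W$.
Let $F_m$ be the space of functions on $O$ given by polynomials of degree at most
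$m$, with $F_{-1}=0$.
Restriction to $O$ induces $W$-equivariant surjections
$\rho_m\colon T_m\to F_m/F_{m-1}$.
Every function on $O$ is polynomial, so the ranks of the $\rho_m$ add up to $|W|$.
It therefore suffices to show that
\[
  g\in T_m,\quad g\circ f=0\quad\Longrightarrow\quad\rho_m(g)=0.
\]

This is clear for $m=0$, so let $m>0$ and use induction.
Take a reflection $s$ and a basis adapted to it.
In each monomial of $g-sg$ the exponent $a$ of $\partial_1$ satisfies
$\zeta^a\neq1$.
In particular $g-sg=\partial_1h$ for some $h\in T_{m-1}$.
By \eqref{eq: exponents}, no exponent $a-1$ of $\partial_1$ in $h$ equals an
exponent $b$ of $x_1$ in $f$, so $h\circ f$ is divisible by $x_1$.
But $h\circ f$ is also independent of $x_1$, since
\[
  \partial_1\circ(h\circ f)=g\circ f-s(g\circ s^{-1}f)=0.
\]
Hence $h\circ f=0$.
By induction $h|_O\in F_{m-2}$, and so $(g-sg)|_O\in F_{m-1}$.

Thus $\rho_m(g)$ is fixed by every reflection, and therefore by $W$.
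It follows that $\rho_m(g)=\rho_m(\bar g)$, where $\bar g$ is the average of $g$
over $W$.
Since $\bar g$ is constant on $O$ and $m>0$, this is zero.
\end{proof}

The lower bound now follows from the rank--nullity theorem.

\begin{prop}\label{prop: lower}
Both $r(f)$ and $cr(f)$ are at least $|W|/d_n$.
\end{prop}

\begin{proof}
Write $d=d_n$, and let $f=\ell_1^N+\dotsb+\ell_r^N$ with all $\ell_i\neq0$.
Choose $\lambda\in T_1$ vanishing at no $\ell_i$, and let $P\in T_d$ be a general
linear combination of the forms $\lambda^{d-d_j}q_j$.
By Lemma \ref{lem: classical}(b) and (c), $P\circ f=0$ and $P(\ell_i)\neq0$ for
all $i$.
Let $M_k$ be the span of $\ell_1^k,\dotsc,\ell_r^k$.
By \eqref{eq: power}, for all $k\geq0$,
\begin{equation}\label{eq: M}
  \dim M_k\leq r,\qquad
  P\circ M_{k+d}=M_k,\qquad
  T\circ f\subseteq M_0\oplus\dotsb\oplus M_N.
\end{equation}
So $P$ maps $M_0\oplus\dotsb\oplus M_{N+d}$ onto $M_0\oplus\dotsb\oplus M_N$, and
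the kernel $K$ of this map contains $T\circ f$.
With Lemma \ref{lem: derivatives} this gives
\begin{equation}\label{eq: count}
  |W|\leq\dim(T\circ f)\leq\dim K=\dim M_{N+1}+\dotsb+\dim M_{N+d}\leq rd.
\end{equation}

For the cactus rank, let $Z$ be a scheme of length $r$ with $I_Z\circ f=0$.
Choose $P$ as before, vanishing at no point of $Z$.
Let $M_k\subseteq S_k$ be the subspace annihilated by $(I_Z)_k$, which is dual to
$(T/I_Z)_k$.
Since $I_Z$ is saturated, $(T/I_Z)_k$ embeds in $H^0(\mathcal{O}_Z(k))$.
Hence it has dimension at most $r$, and multiplication by $P$ is injective on it.
Dualizing gives the first two statements of \eqref{eq: M}, and $I_Z\circ f=0$ gives
the third.
So \eqref{eq: count} holds again.
\end{proof}

For the upper bound we skew-symmetrize a power of a regular vector, as in
\cite{TW}.

\begin{prop}\label{prop: upper}
If $m$ is a regular number, then $r(f)\leq|W|/m$.
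\end{prop}

\begin{proof}
Let $v$ be a regular vector.
The sum below is skew invariant of degree $N$, so by
Lemma \ref{lem: classical}(a) there is a scalar $\gamma$ with
\begin{equation}\label{eq: decomposition}
  \gamma f=\sum_{w\in W}(\det w)(wv)^N.
\end{equation}
Apply the operator $f^*$ to both sides.
By \eqref{eq: power} and \eqref{eq: dual}, every term on the right contributes
$N!\,f^*(v)$, so
\begin{equation}\label{eq: constant}
  \gamma\,(f^*\circ f)=|W|\,N!\,f^*(v)\neq0.
\end{equation}
Thus $\gamma\neq0$.
Now choose $v$ with $e^{2\pi i/m}v\in Wv$.
Then $Wv$ is stable under multiplication by $e^{2\pi i/m}$, so it lies on at most
$|W|/m$ lines through the origin.
Collecting the terms of \eqref{eq: decomposition} along each line writes $f$ as a
sum of at most $|W|/m$ powers.
\end{proof}

The two propositions together prove Theorem \ref{thm: main}, in the following
form.

\begin{thm}
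If $d_n$ is a regular number, then $cr(f)$, $sr(f)$, and $r(f)$ all equal
$|W|/d_n$.
\end{thm}

It remains to treat the groups for which $d_n$ is not assumed regular.

\begin{proof}[Proof of Theorem \ref{thm: general}]
For the displayed relations we need only $sr(f)\leq|W|/d_n$, and here we repeat the
argument of \cite{RS,TW}.
By Lemma \ref{lem: classical}(c), the forms $q_1,\dotsc,q_{n-1}$ generate the
saturated ideal of a finite complete intersection of length $d_1\dotsm d_{n-1}$.
This ideal annihilates $f$ by Lemma \ref{lem: classical}(b), and the scheme is
smoothed by deforming its equations to general ones.

Now suppose that $f=\sum_{i=1}^r\ell_i^N$ with $r=|W|/d_n$.
Equality holds throughout \eqref{eq: count}, so $K=T\circ f$.
If $d_j<d_n$, then $\ell_i^{d_j}$ lies in $K$ for reasons of degree.
It is therefore a derivative of $f$, and so it is killed by $q_j$.
By \eqref{eq: power},
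\begin{equation}\label{eq: vanishing}
  q_j(\ell_i)=0\quad\text{whenever }d_j<d_n.
\end{equation}
Consequently, for any $d_n$-th root of unity $\omega$, all the $q_j$ agree at
$\ell_i$ and $\omega\ell_i$.
Lemma \ref{lem: classical}(c) gives $\omega\ell_i\in W\ell_i$.
Finally, $N!\sum_i f^*(\ell_i)=f^*\circ f$ is nonzero by \eqref{eq: constant}, so
some $\ell_i$ is regular.
Hence $d_n$ is a regular number.
\end{proof}

\section{Examples}\label{section: examples}

\subsection{The Vandermonde determinant}

Let $W$ be the symmetric group permuting $x_1,\dotsc,x_n$, where $n\geq2$.
Then $f=V_n$ and $N=\binom n2$, and we may take
$f^*=\prod_{j<k}(\partial_j-\partial_k)$ and the elementary symmetric polynomials
as the $q_j$.
Put $\omega=e^{2\pi i/n}$.
A cyclic shift multiplies the regular vector $v=\sum_j\omega^{j-1}x_j$ by $\omega$,
so $d_n=n$ is regular and $r(V_n)=(n-1)!$.

Equation \eqref{eq: constant} supplies the constant in the decomposition, which is
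computed separately in \cite{TW}.
Expanding $V_n$ into its $n!$ monomials gives $f^*\circ f=1!\,2!\dotsm n!$.
Proportional terms of \eqref{eq: decomposition} are equal, because $f^*$ takes them
to the same nonzero number.
Therefore
\[
  V_n=\frac{1!\,2!\dotsm n!}{N!\,(n-1)!\,\prod_{j<k}(\omega^{j-1}-\omega^{k-1})}
  \sum_{\sigma(1)=1}\sgn(\sigma)
  \Bigl(\sum_{j=1}^n\omega^{j-1}x_{\sigma(j)}\Bigr)^{N}.
\]

This is the only Waring decomposition of $V_n$.
Indeed, by \eqref{eq: vanishing} the coefficients of any linear form in a Waring
decomposition are the roots of a polynomial $t^n-c$, so that form is proportional
to one of the $(n-1)!$ displayed.
The displayed powers are linearly independent by minimality, so their coefficients
are determined.
This uniqueness can also be deduced from a theorem of Bhat and Sebastian
\cite[Theorem 1.1]{BS}.

\subsection{Monomials}

For $1\leq a_1\leq\dotsb\leq a_n$, let $W$ be the group of diagonal matrices whose
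$j$-th entry is an $(a_j+1)$-th root of unity.
Then $f=x_1^{a_1}\dotsm x_n^{a_n}$ and $d_j=a_j+1$.
Only the scalar elements of $W$ have regular eigenvectors, so the regular numbers
are the common divisors of the $a_j+1$.
By Theorem \ref{thm: general}, the Waring rank equals the cactus rank
$(a_1+1)\dotsm(a_{n-1}+1)$ exactly when all the exponents are equal.
This agrees with the formula $r(f)=(a_2+1)\dotsm(a_n+1)$ of \cite{CCG}.

\end{document}
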